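\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue]{hyperref}
\setenumerate{label=(\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{$(2+o(1))k$-Connected Graphs have\\ $k$ Nonseparating Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A path $P$ in a graph $G$ is nonseparating if $G-V(P)$ is connected. Let $\alpha(k)$ be the least integer such that any two vertices of an $\alpha(k)$-connected graph are joined by $k$ internally disjoint paths, each of which is nonseparating. Chen, Gould, and Yu introduced this function and showed that $\alpha(k)\le 22k+2$. We determine it asymptotically: $2k-1\le\alpha(k)\le 2k+k^{5/6}$ for all large $k$.
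\end{abstract}

\textbf{Keywords:} connectivity; nonseparating paths; disjoint paths; vertex sampling

\section{Introduction}
The study of paths whose removal preserves connectivity goes back to Tutte \cite{Tutte}, who showed that any two vertices of a $3$-connected graph $G$ are the ends of a path $P$ with $G-V(P)$ connected. Such a path is called \textit{nonseparating}. One can try to strengthen this by asking for a more highly connected remainder, as Lov\'asz \cite{Lovasz} did, or by asking for many paths. This paper concerns the second direction.

Following Chen, Gould, and Yu \cite{CGY}, let $\alpha(k)$ be the least integer such that, in every $\alpha(k)$-connected graph, any two vertices are joined by $k$ internally disjoint nonseparating paths. Trivially $\alpha(k)\ge k$, and Tutte's work gives $\alpha(1)=\alpha(2)=3$.

\begin{theorem}\cite{CGY}\label{cgy}
We have $\alpha(3)=6$, and $\alpha(k)\le 22k+2$ for every $k$.
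\end{theorem}

The constant $22$ comes from the work of Bollob\'as and Thomason \cite{BT} on $k$-linked graphs, that is, graphs in which any $k$ disjoint pairs of vertices can be joined by disjoint paths. Thomas and Wollan \cite{TW} later proved that $10k$-connected graphs are $k$-linked. Wollan \cite{Wollan} and Ma \cite{Ma} obtained stronger conclusions than that of Theorem~\ref{cgy} from larger linear connectivity. Any argument which requires the graph to be $k$-linked needs connectivity at least $3k-2$, because $K_{3k-1}$ minus a matching of size $k$ is not $k$-linked.

The closest result to ours is the following theorem of Kawarabayashi and Ozeki, in which the paths are deleted all at once.

\begin{theorem}\cite{KO}\label{ko}
Any two vertices of a $(2k+1)$-connected graph $G$ are joined by internally disjoint paths $P_1,\ldots,P_k$ such that $G-\bigcup_{i=1}^kV(P_i)$ is connected.
\end{theorem}

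This conclusion does not make the individual paths nonseparating. For instance, if the two vertices lie on the outer face of a plane graph, then any path with another path on each side of it is separating, whether or not the union of the paths is. Our main result is that asymptotically the same connectivity suffices for each path to be nonseparating.

\begin{theorem}\label{main}
For all sufficiently large $k$, we have $\alpha(k)\le 2k+k^{5/6}$.
\end{theorem}

We also show that the constant $2$ is best possible, so that $\alpha(k)=(2+o(1))k$.

\begin{theorem}\label{lower}
For every $k\ge3$, we have $\alpha(k)\ge 2k-1$.
\end{theorem}

\subsection*{Proof Overview}
To prove Theorem~\ref{main}, we look for $k$ paths together with a connected set $R$ which avoids all of them and has a neighbor on each. We call this structure a ``comb''. In Section~\ref{combs} we show that the paths of a comb can be rerouted to be nonseparating, and that a large complete minor yields a comb.

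If the order of the graph is polynomial in $k$, then a sparse random set will serve as $R$. In Section~\ref{random} we show that such a set is connected and dominating, and that deleting it lowers the connectivity by only $o(k)$. We also prove a version of the last statement for a random subset of a small part of an arbitrarily large graph.

In Section~\ref{boundary} we find the part to be sampled. If the graph is large and has no large complete minor, then it has a set $X$ of polynomial size which induces a highly connected subgraph, and in which few vertices have a neighbor outside $X$. We choose $R$ inside $X$. What remains of $X$ contains $2k$ vertices which cannot be separated within $X\setminus R$ by fewer than $k$ vertices. In Section~\ref{final} we send $k$ paths from each end to these vertices, and deduce that there are $k$ paths which all pass through $X\setminus R$, and hence all have a neighbor in $R$.

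We prove Theorem~\ref{lower} in Section~\ref{construction}, and mention two open problems in Section~\ref{conclude}.

\subsection*{Notation}
Graphs are finite and simple. A set $S\subseteq V(G)$ is \textit{connected} if $G[S]$ is, and \textit{dominating} if every vertex of $G$ has a neighbor in $S$. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. The \textit{boundary} $\partial_GS$, or $\partial S$, is the set of vertices in $S$ with a neighbor outside $S$. A \textit{separation} of $G$ is a pair $(S_1,S_2)$ with $S_1\cup S_2=V(G)$ and no edge between $S_1\setminus S_2$ and $S_2\setminus S_1$. Its \textit{order} is $|S_1\cap S_2|$. An \textit{$(A,B)$-cut} is a set of vertices which meets every path from $A$ to $B$. It may intersect $A\cup B$, and it always contains $A\cap B$.

A \textit{$p$-random} subset of a set contains each element independently with probability $p$. In Sections~\ref{combs}--\ref{final} we assume that $k$ is sufficiently large, and we put
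$$m:=\lfloor k^{5/6}/3\rfloor,\qquad \ell:=\lfloor\sqrt k/8\rfloor,\qquad p:=k^{-1/5}.$$
An event holds \textit{with high probability} if its probability tends to $1$ as $k\to\infty$, uniformly over the graphs and sets in question.

\section{Combs}
\label{combs}
\begin{definition}
Let $G$ be a graph and let $A,B\subseteq V(G)$ be disjoint. An \textit{$(A,B)$-comb} is a list $(R,P_1,\ldots,P_k)$ such that
\begin{enumerate}
\item $R$ is a connected set of vertices,
\item $P_1,\ldots,P_k$ are pairwise disjoint paths from $A$ to $B$ in $G-R$, and
\item every $P_i$ contains a vertex of $N(R)$.
\end{enumerate}
\end{definition}

We will make the paths of a comb nonseparating one at a time. The rerouting step is a standard form of Tutte's theorem \cite{Tutte}, and we include its proof.

\begin{lemma}\label{tutte}
Let $G$ be $3$-connected, let $P$ be a path in $G$ with ends $a$ and $b$, and let $K$ be the vertex set of a component of $G-V(P)$. Then $G-K$ contains a path from $a$ to $b$ which is nonseparating in $G$.
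\end{lemma}
\begin{proof}
Choose a path $P'$ from $a$ to $b$ in $G-K$ so that the vertex set $K'$ of the component of $G-V(P')$ containing $K$ is as large as possible. Let $M:=N(K')\cup\{a,b\}$, so $M\subseteq V(P')$. Suppose that $G-V(P')$ has a vertex outside $K'$, and let $Y$ be the vertex set of the component of $G-(K'\cup M)$ containing it. Then $N(Y)\subseteq M$, and $N(Y)$ separates $Y$ from $K'$. So $N(Y)$ has three vertices $x,y,z$, occurring on $P'$ in this order. Using $Y$ to pass from $x$ to $z$, we find a path from $a$ to $b$ which avoids $K'\cup\{y\}$. Since $y\in N(K')$, this contradicts the choice of $P'$.
\end{proof}

\begin{lemma}\label{reroute}
If a $3$-connected graph $G$ has an $(A,B)$-comb, then it has $k$ pairwise disjoint nonseparating paths from $A$ to $B$.
\end{lemma}
\begin{proof}
Let $(R,P_1,\ldots,P_k)$ be an $(A,B)$-comb with as many nonseparating paths as possible, and suppose that $P_1$ is separating. The set $R$ and the paths $P_2,\ldots,P_k$ lie in a single component of $G-V(P_1)$. Let $K$ be its vertex set. By Lemma~\ref{tutte}, $G-K$ contains a path $P_1'$ with the same ends as $P_1$ which is nonseparating in $G$.

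The graph $G-K$ is connected and contains a vertex $u\in N(R)$. Take a shortest path in $G-K$ from $u$ to $V(P_1')$, and obtain $R'$ from $R$ by adding all vertices of this path except the last. Then $(R',P_1',P_2,\ldots,P_k)$ is an $(A,B)$-comb with more nonseparating paths, a contradiction.
\end{proof}

Next we use the following well-known form of a result of Robertson and Seymour \cite[Section 5]{RS}.

\begin{theorem}\label{rooted}
Let $G$ be an $h$-connected graph with a $K_{2h}$ minor, and let $Z$ be a set of $h$ vertices. Then $G$ has $h$ pairwise disjoint connected sets, each containing one vertex of $Z$, with an edge between every two of them.
\end{theorem}

\begin{lemma}\label{minorComb}
Let $G$ be a $(2k+1)$-connected graph with a $K_{4k+2}$ minor, and let $A,B\subseteq V(G)$ be disjoint sets of size at least $k$. Then $G$ has an $(A,B)$-comb.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{rooted} to distinct vertices $a_1,\ldots,a_k\in A$ and $b_1,\ldots,b_k\in B$ and one further vertex $z$. Write $C_v$ for the resulting set containing $v$. Let $P_i$ be a path from $a_i$ to $b_i$ within $C_{a_i}\cup C_{b_i}$, and let $R$ be the vertex set of the component of $G-\bigcup_iV(P_i)$ containing $C_z$. The set $C_z\cup C_{a_i}\cup C_{b_i}$ is connected and meets no $P_j$ with $j\ne i$. Hence $P_i$ contains a vertex of $N(R)$.
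\end{proof}

\section{Random Sets}
\label{random}
In this section we prove the two properties of a random set that we need. Both proofs expose random vertices in rounds and merge components along short paths. This method is due to Censor-Hillel, Ghaffari, and Kuhn \cite{CGK}.

\begin{definition}
Let $T$ be a dominating set of a graph $H$, and let $C$ be a component of $H[T]$. A \textit{link} for $C$ is a connected set of one or two vertices outside $T$ which has a neighbor in $C$ and a neighbor in another component of $H[T]$.
\end{definition}

\begin{lemma}\label{links}
Let $T$ be a dominating set of a $c$-connected graph $H$ such that $H[T]$ is disconnected. Then
\begin{enumerate}
\item every component of $H[T]$ has $c$ pairwise disjoint links, and
\item if $T'\supseteq T$ contains a link for every component of $H[T]$, then $H[T']$ has at most half as many components as $H[T]$.
\end{enumerate}
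\end{lemma}
\begin{proof}
Let $C$ be a component of $H[T]$. By Menger's Theorem there are $c$ paths from $V(C)$ to $T\setminus V(C)$ whose interiors are non-empty, pairwise disjoint, and disjoint from $T$. On such a path, let $x$ be the last internal vertex with a neighbor in $C$, and let $y$ be the next vertex. If $y\in T$ then $\{x\}$ is a link. Otherwise $y$ has a neighbor in $T\setminus V(C)$, and $\{x,y\}$ is a link. This proves (i). For (ii), every component of $H[T']$ contains a component of $H[T]$ because $T$ is dominating, and so it contains at least two.
\end{proof}

The next lemma is a special case of results in \cite{CGK} and \cite{CGGHK}.

\begin{lemma}\label{connected}
Let $H$ be an $\ell$-connected graph on $n\le k^{25}$ vertices. With high probability, a $p$-random subset of $V(H)$ is connected and dominating.
\end{lemma}
\begin{proof}
Let $r:=\lceil\log_2n\rceil$ and $q:=p/(r+1)$. Take $r+1$ independent $q$-random subsets of $V(H)$, and let $T_i$ be the union of the first $i+1$ of them. The set $T_0$ fails to be dominating with probability at most $n(1-q)^\ell$. Given that $T_i$ is dominating and disconnected, Lemma~\ref{links} shows that the number of components fails to halve in the next round with probability at most $n(1-q^2)^\ell$. Since $q^2\ell\ge k^{1/11}$, with high probability $T_r$ is connected and dominating, and then so is every superset of $T_r$. A $p$-random set can be coupled so as to contain $T_r$.
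\end{proof}

The bounds in \cite{CGGHK} determine the connectivity of a random induced subgraph up to a constant factor. We need to lose only $o(k)$. There are too many candidate cuts for a direct union bound, so we describe each cut by its intersection with a second, sparser random set.

\begin{lemma}\label{delete}
Let $H$ be a $(2k+m)$-connected graph on $n\le k^{25}$ vertices, let $X\subseteq V(H)$, and let $R$ be a $p$-random subset of $X$. With high probability, $H-(R\cup Z)$ is connected for every set $Z$ of at most $2k$ vertices.
\end{lemma}
\begin{proof}
Since $kp=o(m)$, we have the following estimate.
\begin{itemize}
\item[(1)] If at most $6k$ independent events each have probability at most $2p$, then the probability that at least $m/2$ of them occur is at most $(24ekp/m)^{m/2}\le2^{-m/2}$.
\end{itemize}
Call $R$ \textit{typical} if every vertex of $H$ has at least $2k+m/2$ neighbors outside $R$. Applying (1) to $2k+m$ neighbors of each vertex, we see that $R$ is typical with high probability. Call $R$ \textit{bad} if it is typical and the conclusion of the lemma fails. We must show that $R$ is bad with probability $o(1)$.

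For every disconnected dominating set $T$ of $H$ and every component $C$ of $H[T]$, fix in advance $2k+m$ pairwise disjoint links for $C$, and call them the \textit{chosen links} of $(T,C)$. Let $r:=\lceil\log_2n\rceil$ and $q:=k^{-1/3}$. Given $R$, take $r+1$ independent $q$-random subsets of $V(H)\setminus R$, and let $T_i$ be the union of the first $i+1$ of them.

Let $\mathcal E$ be the event that there exist $i\le r$, a set $F\subseteq T_i$ with $|F|\le k^{3/4}$ for which $T_i\setminus F$ is dominating and disconnected, and a component $C$ of $H[T_i\setminus F]$, such that $R$ meets at least $m/2$ of the chosen links of $(T_i\setminus F,C)$.

\begin{claim}\label{unlikely}
The probability of $\mathcal E$ is $o(1)$.
\end{claim}
\begin{proof}
Condition on $T_0,\ldots,T_r$. The events $v\in R$, for $v\in V(H)$, are still independent, and each has probability at most $p/(1-q)^{r+1}\le2p$. There are $\exp(O(k^{3/4}\log k))$ choices for $(i,F,C)$. For each choice the chosen links are determined, and they cover at most $6k$ vertices. The claim follows from (1), since $k^{3/4}\log k=o(m)$.
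\end{proof}

\begin{claim}\label{likely}
Conditioned on any bad value of $R$, the event $\mathcal E$ holds with high probability.
\end{claim}
\begin{proof}
Fix a bad $R$, and fix $Z$ with $|Z|\le2k$ such that $H':=H-(R\cup Z)$ is disconnected. Let $T_i':=T_i\setminus Z$, which is a subset of $V(H')$. With high probability all of the following hold.
\begin{itemize}
\item[(2)] $|T_r\cap Z|\le k^{3/4}$.
\item[(3)] $T_0'$ is a dominating set of $H$.
\item[(4)] For every $i<r$, if a component of $H[T_i']$ has at least $m/2$ pairwise disjoint links contained in $V(H')$, then it has a link contained in $T_{i+1}'$.
\end{itemize}
Indeed, (2) follows from Markov's inequality, as the expectation is $O(k^{2/3}\log k)$. Since $R$ is typical, every vertex of $H$ has at least $m/2$ neighbors in $H'$, so (3) fails with probability at most $n(1-q)^{m/2}$. Exposing the rounds in order, the probability that (3) holds and (4) fails is at most $rn(1-q^2)^{m/2}=o(1)$.

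Assume (2)--(4), and suppose that $\mathcal E$ fails. By (3), each $T_i'$ meets every component of $H'$, and so is disconnected. Let $i<r$ and let $C$ be a component of $H[T_i']$. Of the $2k+m$ chosen links of $(T_i',C)$, at most $2k$ meet $Z$. Fewer than $m/2$ meet $R$, since otherwise $F=T_i\cap Z$ would witness $\mathcal E$. Hence at least $m/2$ lie in $V(H')$. By (4) and Lemma~\ref{links}, $H[T_{i+1}']$ has at most half as many components as $H[T_i']$. Thus $H[T_r']$ has at most $n/2^r\le1$ components, a contradiction.
\end{proof}

By Claim~\ref{likely}, the probability that $R$ is bad is at most twice the probability of $\mathcal E$. This is $o(1)$ by Claim~\ref{unlikely}.
\end{proof}

To apply Lemma~\ref{delete} in a graph of unbounded order, we use the cut-covering theorem of Kratsch and Wahlstr\"om.

\begin{theorem}\cite{KW}\label{cover}
There is an absolute constant $c_0$ such that, for every graph $G$ and every $Y\subseteq V(G)$, some set of at most $c_0|Y|^3$ vertices contains a minimum $(S,T)$-cut for all $S,T\subseteq Y$.
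\end{theorem}

\begin{lemma}\label{local}
Let $G$ be a $(2k+m)$-connected graph, let $X\subseteq Y\subseteq V(G)$ with $2k+m<|Y|\le4k^8$, and let $R$ be a $p$-random subset of $X$. With high probability,
\begin{enumerate}
\item for every $Z\subseteq Y$ with $|Z|\le2k$, the set $Y\setminus(R\cup Z)$ lies in one component of $G-(R\cup Z)$, and
\item any two subsets of $Y\setminus R$ of size $2k$ are joined by $2k$ pairwise disjoint paths in $G-R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the union of $Y$ and the set given by Theorem~\ref{cover}. Then $|W|\le k^{25}$. Let $H$ be the graph on $W$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $W$. For every $Z\subseteq W$, two vertices of $W\setminus Z$ are in the same component of $H-Z$ if and only if they are in the same component of $G-Z$. In particular, $H$ is $(2k+m)$-connected. So by Lemma~\ref{delete}, with high probability
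\begin{itemize}
\item[($*$)] for every $Z\subseteq W$ with $|Z|\le2k$, the set $W\setminus(R\cup Z)$ lies in one component of $G-(R\cup Z)$.
\end{itemize}
Clearly ($*$) implies (i). Suppose that ($*$) holds and (ii) fails for sets $S$ and $T$. By Menger's Theorem, $G$ has an $(S\cup R,T\cup R)$-cut of size less than $2k+|R|$. By the choice of $W$, there is such a cut inside $W$. It contains $R$, so it equals $R\cup Z$ for some $Z\subseteq W$ with $|Z|<2k$. Both $S\setminus Z$ and $T\setminus Z$ are non-empty, and no path joins them in $G-(R\cup Z)$. This contradicts ($*$).
\end{proof}

\section{Sets with Small Boundary}
\label{boundary}
In this section we find the set from which we will sample. We repeatedly use the fact that, if $S\subseteq V(G)$ and $(S_1,S_2)$ is a separation of $G[S]$, then
\begin{equation}\label{split}
|\partial S_1|+|\partial S_2|\le|\partial S|+2|S_1\cap S_2|.\tag{$\dagger$}
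\end{equation}
We start from the separator theorem of Alon, Seymour, and Thomas.

\begin{theorem}\cite{AST}\label{separator}
Every $n$-vertex graph with no $K_h$ minor has a separation $(S_1,S_2)$ of order at most $h^{3/2}\sqrt n$ with $|S_1\setminus S_2|,|S_2\setminus S_1|\le2n/3$.
\end{theorem}

\begin{lemma}\label{smallBoundary}
Let $G$ be a graph with at least $3k^8$ vertices and no $K_{4k+2}$ minor. Then there exists $D\subseteq V(G)$ with $k^8\le|D|<3k^8$ and $|\partial D|\le|D|/k^2$.
\end{lemma}
\begin{proof}
Choose a minimal set $D$ with $|D|\ge k^8$ and $|\partial D|\le k^2\sqrt{|D|}$. Such a set exists since $V(G)$ qualifies, and it satisfies $|\partial D|\le|D|/k^2$. Suppose that $n:=|D|\ge3k^8$, and let $(D_1,D_2)$ be the separation of $G[D]$ given by Theorem~\ref{separator}. Both $D_1$ and $D_2$ are proper subsets of $D$ of size at least $n/3\ge k^8$. By \eqref{split},
$$|\partial D_1|+|\partial D_2|\le\big(k^2+2(4k+2)^{3/2}\big)\sqrt n\le k^2\big(\sqrt{n/3}+\sqrt{2n/3}\big).$$
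The right side is at most $k^2\sqrt{|D_1|}+k^2\sqrt{|D_2|}$. So $D_1$ or $D_2$ contradicts the choice of $D$.
\end{proof}

Next we pass to a highly connected subgraph. The idea of weighting vertices by their number of outside neighbors is used in a similar way by Penev, Thomass\'e, and Trotignon \cite{PTT}. Here we must also keep the boundary small relative to the whole set.

\begin{proposition}\label{goodSet}
Let $G$ be a $2k$-connected graph with at least $3k^8$ vertices and no $K_{4k+2}$ minor. Then there exists $X\subseteq V(G)$ such that
\begin{enumerate}
\item $|X|<3k^8$,
\item $|X|\ge10k|\partial X|$, and
\item $G[X]$ is $\ell$-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D$ be as in Lemma~\ref{smallBoundary}, and let $L:=8\ell$, so $L\le\sqrt k$. For $S\subseteq D$, define
$$w(S):=\sum_{v\in S}\min\{L,|N(v)\setminus S|\}\qquad\text{and}\qquad\Phi(S):=w(S)-L^2/4.$$

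\begin{claim}\label{weight}
If $S\subseteq D$ and $|S|\ge L/2$, then $w(S)\ge L^2/2$.
\end{claim}
\begin{proof}
If $|S|\le k$, then every vertex of $S$ has at least $L$ neighbors outside $S$, so $w(S)=L|S|\ge L^2/2$. Suppose that $|S|>k$. Since $S\ne V(G)$, either $\partial S=S$ or $G-\partial S$ is disconnected. In both cases $w(S)\ge|\partial S|\ge k\ge L^2$.
\end{proof}

Choose a minimal set $X\subseteq D$ with $|X|\ge L/2$ and $|X|\ge20k\,\Phi(X)$. The set $D$ qualifies, because $\Phi(D)\le L|D|/k^2$. Then (i) holds. By Claim~\ref{weight}, we have $|X|\ge5kL^2$ and $|\partial X|\le w(X)\le2\Phi(X)$, so (ii) holds.

\begin{claim}\label{degree}
The graph $G[X]$ has minimum degree at least $L/2$.
\end{claim}
\begin{proof}
Suppose that $v\in X$ has fewer than $L/2$ neighbors in $X$. Then $v$ contributes $L$ to $w(X)$, and removing $v$ raises the contribution of each of its neighbors in $X$ by at most one. Hence $\Phi(X\setminus\{v\})\le\Phi(X)-1$, and $X\setminus\{v\}$ contradicts the choice of $X$.
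\end{proof}

Suppose that (iii) fails. Then $G[X]$ has a separation $(X_1,X_2)$ of order less than $\ell$ with $X_1,X_2\ne X$. By Claim~\ref{degree}, $|X_1|,|X_2|\ge L/2$. A vertex in only one of $X_1,X_2$ contributes as much to that set as to $X$. Thus
$$w(X_1)+w(X_2)\le w(X)+2L\ell=w(X)+L^2/4,$$
that is, $\Phi(X_1)+\Phi(X_2)\le\Phi(X)$. Since $|X_1|+|X_2|\ge|X|$, one of $X_1,X_2$ contradicts the choice of $X$.
\end{proof}

The last lemma of this section will be applied after the random set has been deleted.

\begin{lemma}\label{inseparable}
Let $G$ be a graph and let $X\subseteq V(G)$ be non-empty with $|X|\ge5k|\partial X|$. Suppose that $|\partial S|>2k$ for every $S\subseteq X$ with $S\ne\partial S$. Then there exists $U\subseteq X$ with $|U|=2k$ such that, for every set $Z$ of fewer than $k$ vertices, $U\setminus Z$ lies in one component of $G[X\setminus Z]$.
\end{lemma}
\begin{proof}
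Define $\Psi(S):=|\partial S|-2k$. Choose a minimal set $S\subseteq X$ with $S\ne\partial S$ and $|S|\ge5k\,\Psi(S)$, noting that $X$ qualifies. Then $\Psi(S)\ge1$, and so
$$|S\setminus\partial S|\ge(5k-1)\Psi(S)-2k\ge2k.$$
Let $U$ consist of $2k$ vertices of $S\setminus\partial S$.

If the conclusion fails, then $G[S]$ has a separation $(S_1,S_2)$ of order less than $k$ such that $U$ meets both $S_1\setminus S_2$ and $S_2\setminus S_1$. Then $S_i\ne S$ and $S_i\ne\partial S_i$ for $i=1,2$. By \eqref{split}, $\Psi(S_1)+\Psi(S_2)\le\Psi(S)$. So $S_1$ or $S_2$ contradicts the choice of $S$.
\end{proof}

\section{Finding a Comb and Proof of Theorem \ref{main}}
\label{final}
We now combine the three previous sections.

\begin{proposition}\label{combExists}
Let $G$ be a $(2k+m)$-connected graph, and let $A,B\subseteq V(G)$ be disjoint sets of size $k+m$. Then $G$ has an $(A,B)$-comb.
\end{proposition}
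\begin{proof}
By Lemma~\ref{minorComb}, we may assume that $G$ has no $K_{4k+2}$ minor. If $|V(G)|<3k^8$, let $X=Y:=V(G)$. Otherwise let $X$ be as in Proposition~\ref{goodSet}, choose a vertex $y\notin X$, and let $Y:=X\cup A\cup B\cup\{y\}$. In both cases $G[X]$ is $\ell$-connected and $2k+m<|Y|\le4k^8$.

Consider a $p$-random subset of $X$. By Lemmas~\ref{connected} and~\ref{local} and Markov's inequality, we can fix an outcome $R$ such that
\begin{itemize}
\item[(1)] $R$ is a connected dominating set of $G[X]$,
\item[(2)] conclusions (i) and (ii) of Lemma~\ref{local} hold, and
\item[(3)] $|R|\le|X|/2$ and $|R\cap(A\cup B)|\le m$.
\end{itemize}
Let $G':=G-R$ and $X':=X\setminus R$. By (3), there exist $A'\subseteq A\setminus R$ and $B'\subseteq B\setminus R$ of size $k$. By (1), it suffices to find $k$ pairwise disjoint paths from $A'$ to $B'$ in $G'$ which all meet $X'$. If $X=V(G)$, then these exist by (i) of Lemma~\ref{local} and Menger's Theorem. So assume that $X$ comes from Proposition~\ref{goodSet}.

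\begin{claim}\label{setU}
There exists $U\subseteq X'$ with $|U|=2k$ such that, for every set $Z$ of fewer than $k$ vertices, $U\setminus Z$ lies in one component of $G[X'\setminus Z]$.
\end{claim}
\begin{proof}
We apply Lemma~\ref{inseparable} to $G'$ and $X'$. Since $\partial_{G'}X'\subseteq\partial_GX$, we have $|X'|\ge|X|/2\ge5k|\partial_{G'}X'|$. Let $S\subseteq X'$, and suppose that there is a vertex $u\in S\setminus\partial_{G'}S$. Then $\partial_{G'}S$ is a subset of $Y$ which separates $u$ from $y$ in $G'$. By (i) of Lemma~\ref{local}, $|\partial_{G'}S|>2k$, as required.
\end{proof}

By (ii) of Lemma~\ref{local}, $G'$ has $2k$ pairwise disjoint paths $Q_1,\ldots,Q_{2k}$ from $A'\cup B'$ to $U$. Each contains exactly one vertex of $A'\cup B'$. Define
$$F:=G[X']\cup Q_1\cup\cdots\cup Q_{2k}.$$
Let $Z$ be a set of fewer than $k$ vertices. Then $Z$ misses some $Q_i$ which starts in $A'$ and some $Q_j$ which starts in $B'$. By Claim~\ref{setU}, their ends in $U$ are joined by a path in $G[X'\setminus Z]$. Hence $Z$ is not an $(A',B')$-cut of $F$.

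By Menger's Theorem, $F$ has $k$ pairwise disjoint paths from $A'$ to $B'$. A path in $F$ which avoids $X'$ is contained in a single $Q_i$, and so cannot join $A'$ to $B'$. Thus all $k$ paths meet $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $(2k+3m)$-connected graph, and let $s,t\in V(G)$ be distinct. Then $G_0:=G-\{s,t\}$ is $(2k+m)$-connected, and each of $s$ and $t$ has at least $2(k+m)$ neighbors in $G_0$. So there are disjoint sets $A,B\subseteq V(G_0)$ of size $k+m$ with $A\subseteq N(s)$ and $B\subseteq N(t)$.

By Proposition~\ref{combExists} and Lemma~\ref{reroute}, $G_0$ has pairwise disjoint paths $P_1,\ldots,P_k$ from $A$ to $B$ such that each $G_0-V(P_i)$ is connected. Adding $s$ and $t$ to each $P_i$ gives $k$ internally disjoint nonseparating paths from $s$ to $t$ in $G$. Hence $\alpha(k)\le2k+3m\le2k+k^{5/6}$.
\end{proof}

\section{A Construction and Proof of Theorem \ref{lower}}
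\label{construction}
In this section $k\ge3$ is arbitrary. We attach a chain of cliques along the boundary of a plane graph. Graphs of this general shape also occur as obstructions in work of Yu \cite{Yu} on three disjoint paths, and of B\"ohme, Kawarabayashi, Maharry, and Mohar \cite{BKMM} on complete bipartite minors.

Let $a:=k-2$, $d:=2a+2$, and $h:=a+3$. Take disjoint paths $L_0,\ldots,L_h$, drawn horizontally from bottom to top, where $L_j$ has $3d^{h-j}$ vertices. For $1\le j\le h$, divide $L_{j-1}$ into consecutive blocks of $d$ vertices, and join the $i$th vertex of $L_j$ to every vertex of the $i$th block. This gives a $2$-connected plane graph $J$. Write $L_h=sxt$ and $L_0=v_1v_2\ldots v_n$, from left to right. The outer cycle of $J$ is the union of $L_h$ and a path $P$ from $s$ to $t$, which runs down the left ends of the paths $L_j$, along $L_0$, and up the right ends.

Obtain $G$ from $J$ by adding disjoint cliques $Q_0,\ldots,Q_n$ of size $a$ and the following edges. For $1\le i\le n$, add all edges between $Q_{i-1}$ and $Q_i$, and join $v_i$ to all of $Q_{i-1}\cup Q_i$. For $1\le j\le h-1$, join the left end of $L_j$ to all of $Q_0$ and the right end of $L_j$ to all of $Q_n$. Let $Q:=Q_0\cup\cdots\cup Q_n$.

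Order the vertices of $P$ from $s$ to $t$. Then $N(Q)=V(P)\setminus\{s,t\}$, and
\begin{itemize}
\item[($\ddagger$)] if $u,u'\in V(P)$ have neighbors in $Q_i,Q_j$ respectively, and $i<j$, then $u\le u'$.
\end{itemize}

\begin{lemma}\label{exampleConn}
The graph $G$ is $(2k-2)$-connected.
\end{lemma}
\begin{proof}
Let $Z\subseteq V(G)$ with $|Z|\le2a+1$. If $Z$ contains two of the cliques $Q_i$, then $|Z\cap V(J)|\le1$. Since $J$ is $2$-connected and every vertex of $Q$ has at least two neighbors in $J$, the graph $G-Z$ is connected.

So assume that $Z$ contains at most one $Q_i$. Then every vertex of $L_0-Z$ has a neighbor in $Q\setminus Z$. Every vertex of $J-V(L_0)$ has $d>|Z|$ downward paths to $L_0$ which share only that vertex. Hence every component of $G-Z$ meets $Q$.

The set $Q\setminus Z$ is connected unless $Q_i\subseteq Z$ for some $0<i<n$. In that case it has two components, one meeting $Q_0$ and the other meeting $Q_n$, and $|Z\cap V(J)|\le a+1$. So one of the $a+2$ paths $L_1,\ldots,L_{h-1}$ avoids $Z$ and joins these two components.
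\end{proof}

\begin{lemma}\label{examplePaths}
Every family of internally disjoint nonseparating paths from $s$ to $t$ in $G$ has at most $k-1$ members.
\end{lemma}
\begin{proof}
By planarity, if four distinct vertices occur on the outer cycle of $J$ in cyclic order, then every path in $J$ from the first to the third meets every path in $J$ from the second to the fourth.

Let $W$ be a member of the family which avoids $Q$. If $x\notin V(W)$, then $G-V(W)$ has a path from $x$ to $Q$, and hence $J-V(W)$ has a path from $x$ to an internal vertex of $P$. This contradicts planarity. So $W$ contains $x$, and there is at most one such member.

It remains to show that at most $a$ members meet $Q$. Direct each such path $W$ from $s$ to $t$, and let $u(W)\in V(P)$ be the vertex just before its first vertex in $Q$. Choose $W^*$ so that $u^*:=u(W^*)$ is as large as possible, and let $Q_i$ contain the vertex after $u^*$ on $W^*$. We show that every other member $W$ which meets $Q$ also meets $Q_i$. This suffices, as $|Q_i|=a$.

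Suppose that $W$ avoids $Q_i$. Since $u(W)<u^*$, it follows from ($\ddagger$) that $W$ meets $Q_0\cup\cdots\cup Q_{i-1}$. Let $y$ be the vertex just after the last vertex of $W$ in this union. Then $y\in V(P)$, and $y<u^*$ by ($\ddagger$). Follow $W$ from $y$ for as long as it stays in $J$, ending at a vertex $z$. Either $z=t$, or $z$ has a neighbor in $Q_j$ for some $j>i$. In both cases $z>u^*$. So $s,y,u^*,z$ occur on $P$ in this order. But the subpath of $W^*$ from $s$ to $u^*$ and the subpath of $W$ from $y$ to $z$ are disjoint paths in $J$, a contradiction.
\end{proof}

Theorem~\ref{lower} follows from Lemmas~\ref{exampleConn} and~\ref{examplePaths}.

\section{Concluding Remarks}
\label{conclude}
Theorems~\ref{main} and~\ref{lower} determine the asymptotic behavior of $\alpha(k)$, but not its exact value. We have not tried to optimize the exponent $5/6$. Apart from an additive constant, the error term is the cost of deleting the random set $R$, so removing it would seem to require a different way of choosing $R$.

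\begin{problem}
Is it true that $\alpha(k)\le2k$ for all $k\ge2$?
\end{problem}

This holds for $k=2$, and with equality for $k=3$ by Theorem~\ref{cgy}. One can also ask for a common strengthening of Theorems~\ref{ko} and~\ref{main}. The results of \cite{Wollan} and \cite{Ma} show that some linear connectivity is enough for the following.

\begin{problem}
Are any two vertices of a $(2+o(1))k$-connected graph $G$ joined by internally disjoint paths $P_1,\ldots,P_k$ such that $G-\bigcup_{i\in I}V(P_i)$ is connected for every $I\subseteq\{1,\ldots,k\}$?
\end{problem}

It would suffice to find a comb in Proposition~\ref{combExists} in which $R$ contains every vertex outside the paths.

\end{document}
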